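\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bS{{\mathbb S}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cat}[1]{\textnormal{\textsc{#1}}}

\title{Algebraic soundness of compact-group pushouts via plane rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
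  Let compact groups $G_i$ share a closed subgroup $H$. We show that their free product amalgamated over $H$ injects into their compact-group pushout as soon as the $G_i$ have embeddings into one compact group that agree on $H$. For normal $H$ this is a theorem of Chirvasitu. The proof given here makes no use of normality, and consists of one application of the Peter--Weyl theorem and the computation of one leading coefficient. From it we derive short proofs of Chirvasitu's (a) equalizer theorem; (b) Clifford-theoretic criterion for normal families; (c) characterization of the compact connected Lie groups over which finite normal families never collapse, and (d) theorem on split families. Hulanicki's theorem on free products is the case of trivial $H$.
\end{abstract}

\tableofcontents

\section*{Introduction}

A family of compact groups $G_i$ with a common closed subgroup $H$ can be glued along $H$ in the category \cat{Gp} of groups or in the category \cat{CGp} of compact Hausdorff groups. The two results are related by a canonical map
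\[
  \coprod_{H,\cat{Gp}}G_i\longrightarrow \coprod_{H,\cat{CGp}}G_i,
\]
which may have a kernel. In the terminology of Chirvasitu \cite{chi}, the family is
\begin{itemize}
\item {\it algebraically sound} when that map is injective;
\item and {\it coherently embeddable} when some compact group receives embeddings of all the $G_i$ with one and the same restriction to $H$.
\end{itemize}
The second property is the subject of Bergman's compact amalgamation problem (\cite{berg}; we rely on the account in \cite{thom}). The first was established by Hulanicki for trivial $H$ \cite{hul}, and by Khan and Morris for pairs of central embeddings \cite{km}.

The central result of \cite{chi} says that the two properties coincide if $H$ is normal in every $G_i$, and describes when they hold. The passage from coherent embeddability to soundness takes four successive reductions there, followed by an argument of Khan and Morris which in turn rests on Hulanicki's theorem. We replace all of this, Hulanicki's theorem included, with a single direct computation. Normality plays no part in it (Theorem~\ref{th:main}):

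\begin{theoremN}
  For every family of \cat{CGp}-embeddings $H\le G_i$, algebraic soundness and coherent embeddability are equivalent.
\end{theoremN}

The idea is to take a unitary representation of the ambient compact group, and to conjugate the various $G_i$ by different powers of a rotation in a plane of $H$-fixed vectors. A given reduced word then becomes a trigonometric polynomial in the angle. For a suitable plane, its leading coefficient is visibly non-zero.

Detecting reduced words by leading coefficients is a classical way of proving that free products and amalgams are linear, due to Nisnevich \cite{nis} and Shalen \cite{shal}; the latter uses diagonal conjugating matrices, as we do. The closest precedent we know of is Douba and Tsouvalas' \cite[Theorem 2.1(1)]{dt}, where the amalgamated subgroup is recognized by one matrix entry, a trivial summand is adjoined, and the two factors are conjugated by means of a unipotent matrix. Our computation is a unitary version of theirs, as it must be if the target is to be compact. The use of $H$-fixed vectors to settle categorical questions about \cat{CGp} goes back to Poguntke \cite{pog}.

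With soundness out of the way, the full statement on normal families \cite[Theorems 2.17 and 2.21, Corollary 2.23]{chi} takes little more work (Theorem~\ref{th:normal}):

\begin{theoremN}
  For normal \cat{CGp}-embeddings $H\trianglelefteq G_i$, let $\Gamma:=\coprod_{\cat{Gp}}G_i$ act on $H$ by conjugation, and consider these conditions.
  \begin{enumerate}[(a)]
  \item The family is algebraically sound.
  \item The family is coherently embeddable.
  \item Some \cat{CGp}-morphisms $G_i\to G$ have a common, injective restriction to $H$.
  \item The image of $\Gamma$ in $\Aut(H)$ lies in a compact subgroup.
  \item Each irreducible representation $\rho$ of $H$ has finite $\Gamma$-orbit, and occurs in suitable finite-dimensional representations of the $G_i$ with multiplicity bounded independently of $i$.
  \end{enumerate}
  Then (a), (b), (c) and (e) are equivalent and imply (d). For finite families all five are equivalent.
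\end{theoremN}

The introduction of \cite{chi} lists (d) among the equivalent conditions with no finiteness hypothesis, while the body of that paper claims the equivalence only for finite families. The hypothesis is needed: see Example~\ref{ex:heis}.

We also recover the other three theorems announced in \cite{chi}. These concern equalizers (Corollary~\ref{cor:eq}), compact connected Lie groups $H$ (Theorem~\ref{th:lie}) and split embeddings (Theorem~\ref{th:split}). No result of \cite{chi}, \cite{hul} or \cite{km} is used in the proofs.

\section{Preliminaries}\label{se:prel}

Compact groups are Hausdorff and their morphisms are continuous. Families are non-empty, of any cardinality. {\it Representations} of compact groups are continuous, unitary and finite-dimensional, and $\widehat{H}$ is the set of isomorphism classes of irreducible representations of $H$. We use three textbook facts about a compact group $G$ \cite[Chapters 5 and 6]{fol}:
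\begin{itemize}
\item (Peter--Weyl) the matrix coefficients $x\mapsto\langle\pi(x)\xi,\eta\rangle$ of representations are uniformly dense in $C(G)$, and in particular irreducible representations separate points;
\item (Schur) the irreducible characters are orthonormal in $L^2(G)$;
\item (Frobenius) every irreducible representation of a closed subgroup occurs in the restriction of a representation of $G$.
\end{itemize}
Only the first is needed for Theorem~\ref{th:main}. The group $\Aut(H)$ carries the topology of uniform convergence, so that continuous actions on $H$ by automorphisms are the same as continuous homomorphisms into $\Aut(H)$.

The abstract amalgam $\coprod_{H,\cat{Gp}}G_i$ contains each $G_i$, and its elements outside $H$ are exactly the {\it reduced words}
\begin{equation}\label{eq:word}
  w=g_1\cdots g_n,\qquad n\ge 1,\quad g_k\in G_{i_k}\setminus H,\quad i_k\ne i_{k+1}
\end{equation}
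\cite[\S I.1.2]{serre}. By the universal property of the compact pushout, soundness means that each non-trivial element of the amalgam has non-trivial image under some homomorphism to a compact group which is continuous on every $G_i$.

\section{Pushouts over a closed subgroup}\label{se:push}

\subsection{Arbitrary embeddings}\label{subse:gen}

We first need a vector that tells $H$ apart from the letters of a given word. This is a standard consequence of Peter--Weyl.

\begin{lemma}\label{le:vec}
  Let $H$ be a closed subgroup of a compact group $G$, and let $g_1,\ldots,g_n\in G\setminus H$. Some representation $\pi:G\to U(V)$ has an $H$-fixed unit vector $v$ with $|\langle \pi(g_k)v,v\rangle|<1$ for all $k$.
\end{lemma}
\begin{proof}
  The closed sets $H$ and $\bigcup_k g_kH$ are disjoint. By Urysohn's lemma and Peter--Weyl, some matrix coefficient $f=\langle\pi(\cdot)\xi,\eta\rangle$ satisfies $|f-1|<\frac12$ on the first and $|f|<\frac12$ on the second. The Haar average $u:=\int_H\pi(h)\xi\,dh$ is $H$-fixed, and
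  \[
    |\langle\pi(g_k)u,\eta\rangle|=\left|\int_H f(g_kh)\,dh\right|<\frac12<\left|\int_H f(h)\,dh\right|=|\langle u,\eta\rangle|.
  \]
  Hence $u\ne 0$, and $\pi(g_k)u$ is not of the form $\lambda u$ with $|\lambda|=1$. The Cauchy--Schwarz inequality is therefore strict for these two vectors of equal norm, and we take $v:=u/\|u\|$.
\end{proof}

\begin{theorem}\label{th:main}
  For every family of \cat{CGp}-embeddings $H\le G_i$, $i\in I$, algebraic soundness and coherent embeddability are equivalent.
\end{theorem}
\begin{proof}
  A sound family embeds coherently in its compact pushout. Conversely, suppose that $H\le G_i\le G$ for all $i$, with $G$ compact. The resulting map $\coprod_{H,\cat{Gp}}G_i\to G$ is injective on $H$, so we need only detect a reduced word $w$ as in \eqref{eq:word}.

  Apply Lemma~\ref{le:vec} to its letters, put $c_k:=\langle\pi(g_k)v,v\rangle$, and extend $\pi$ to $V\oplus\bC$ by letting $G$ act trivially on $\bC$. The vectors $v_{\pm}:=(v,\pm1)/\sqrt2$ are orthonormal and $H$-fixed. Because $|c_k|<1$, we have
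  \begin{equation}\label{eq:nonzero}
    \langle\pi(g_k)v_{\varepsilon},v_{\delta}\rangle=\frac{c_k+\varepsilon\delta}{2}\ne0
    \quad\text{for all $k$ and all signs }\varepsilon,\delta.
  \end{equation}
  Let $P_{\pm}$ be the orthogonal projections onto $\bC v_{\pm}$. For $z\in\bS^1$ the operator
  \[
    t_z:=zP_++z^{-1}P_-+(1-P_+-P_-)
  \]
  is unitary and commutes with $\pi(H)$. Choose positive integers $a_i$, $i\in I$, pairwise distinct on the finitely many indices that appear in $w$. The representations
  \[
    G_i\ni g\longmapsto t_z^{a_i}\,\pi(g)\,t_z^{-a_i}
  \]
  agree on $H$, so they define a homomorphism $\varphi_z:\coprod_{H,\cat{Gp}}G_i\to U(V\oplus\bC)$, continuous on every $G_i$. It satisfies
  \[
    \varphi_z(w)=t_z^{d_0}\,\pi(g_1)\,t_z^{d_1}\cdots\pi(g_n)\,t_z^{d_n},
  \]
  where $d_0=a_{i_1}$, $d_k=a_{i_{k+1}}-a_{i_k}$ for $0<k<n$, and $d_n=-a_{i_n}$ are all non-zero.

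  As a Laurent polynomial in $z$, the factor $t_z^{d_k}$ has leading term $z^{|d_k|}P_{\varepsilon_k}$, with $\varepsilon_k$ the sign of $d_k$. The coefficient of $z^{|d_0|+\cdots+|d_n|}$ in $\varphi_z(w)$ is thus
  \[
    P_{\varepsilon_0}\,\pi(g_1)\,P_{\varepsilon_1}\cdots\pi(g_n)\,P_{\varepsilon_n},
    \qquad\text{which maps}\qquad
    v_{\varepsilon_n}\longmapsto\left(\prod_{k=1}^n\langle\pi(g_k)v_{\varepsilon_k},v_{\varepsilon_{k-1}}\rangle\right)v_{\varepsilon_0}.
  \]
  This is non-zero by \eqref{eq:nonzero}. So $z\mapsto\varphi_z(w)$ is not constant on $\bS^1$, and $\varphi_z(w)\ne1$ for some $z$.
\end{proof}

Two copies of a single embedding already give \cite[Theorem 2.1]{chi}.

\begin{corollary}\label{cor:eq}
  A morphism of \cat{CGp} is an equalizer if and only if it is injective.
\end{corollary}
\begin{proof}
  The equalizer of two morphisms is the inclusion of the closed subgroup on which they agree. Conversely, two copies of an embedding $H\le G$ embed coherently in $G$, and so form a sound pair. Let $j_0,j_1:G\to G\coprod_{H,\cat{CGp}}G$ be the structure maps. They agree on $H$, while for $g\notin H$ the element $j_0(g)j_1(g^{-1})$ is the image of a reduced word and is therefore non-trivial.
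\end{proof}

\begin{remark}
  For trivial $H$ the $G_i$ embed coherently in $\prod_iG_i$, so Theorem~\ref{th:main} contains Hulanicki's theorem. It also strengthens any positive solution of Bergman's problem. For instance, Thom \cite[Theorem B]{thom} shows that all pairs of embeddings of $H=\bS^1$, $SU(2)$ or $SO(3)$ are coherently embeddable. By induction so are all finite families over these groups, and they are consequently sound.
\end{remark}

\subsection{Normal embeddings}\label{subse:norm}

When $H$ is normal in each $G_i$, the free product $\Gamma:=\coprod_{\cat{Gp}}G_i$ acts by conjugation on $H$, and hence on $\widehat H$.

\begin{theorem}\label{th:normal}
  Consider the following conditions on a family of normal \cat{CGp}-embeddings $H\trianglelefteq G_i$, $i\in I$.
  \begin{enumerate}[(a)]
  \item The family is algebraically sound.
  \item The family is coherently embeddable.
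  \item Some \cat{CGp}-morphisms $f_i:G_i\to G$ have a common, injective restriction to $H$.
  \item The image of $\Gamma$ in $\Aut(H)$ lies in a compact subgroup.
  \item Each $\rho\in\widehat H$ has finite $\Gamma$-orbit, and there are representations $\pi_i$ of the $G_i$ such that $\rho$ occurs in every $\pi_i|_H$, with multiplicity bounded independently of $i$.
  \end{enumerate}
  Then (a), (b), (c) and (e) are equivalent and imply (d). If $I$ is finite, all five are equivalent.
\end{theorem}
\begin{proof}
  Theorem~\ref{th:main} gives (a) $\Leftrightarrow$ (b), and (b) $\Rightarrow$ (c) is trivial.

  \medskip\noindent{\bf (c) $\Rightarrow$ (b).} Map $G_i$ into $G\times\prod_{l\in I}G_l/H$ by $f_i$ in the first coordinate, by the quotient map in coordinate $l=i$, and trivially elsewhere. These maps agree on $H$, and the kernel of the $i$-th one is $H\cap\ker f_i=\{1\}$.

  \medskip\noindent{\bf (c) $\Rightarrow$ (d).} Identify $H$ with its image in $G$. Its normalizer is compact and contains every $f_i(G_i)$, and $g\in G_i$ acts on $H$ as conjugation by $f_i(g)$. The image of that normalizer in $\Aut(H)$ is the required compact subgroup.

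  \medskip\noindent{\bf (c) $\Rightarrow$ (e), and (d) $\Rightarrow$ (e) for finite $I$.} In both cases (d) holds. If $\chi$ is the character of $\rho$, then $\alpha\mapsto\chi\circ\alpha$ is a continuous map $\Aut(H)\to L^2(H)$ with values in an orthonormal set. It takes finitely many values on any compact subgroup, so the $\Gamma$-orbit of $\rho$ is finite.

  Under (c), pick a representation $\pi$ of $G$ whose restriction contains $\rho$; the $\pi_i:=\pi\circ f_i$ all contain $\rho$ with the same multiplicity. For finite $I$, any representations $\pi_i$ whose restrictions contain $\rho$ will do.

  \medskip\noindent{\bf (e) $\Rightarrow$ (c).} As in \cite{chi}, we pass to a common multiple of the multiplicities. Fix a $\Gamma$-orbit $O\subseteq\widehat H$. It is finite, so a single integer bound $N$ in (e) serves all of its members. We claim that
  \[
    \sigma_O:=\bigoplus_{\rho\in O}\rho^{\oplus N!}
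  \]
  extends to a representation of each $G_i$ on the same Hilbert space $V_O$.

  Given $i$ and $\rho\in O$, take a representation of $G_i$ containing $\rho$ with multiplicity $m$, where $1\le m\le N$. An element $g\in G_i$ carries the $\rho$-isotypic subspace onto the $g\rho$-isotypic one. The sum of these subspaces is thus a $G_i$-subrepresentation, whose restriction to $H$ is $\bigoplus_{\tau\in G_i\rho}\tau^{\oplus m}$. Take $N!/m$ copies of it, and sum over representatives $\rho$ of the $G_i$-orbits in $O$. The restriction of the result to $H$ is unitarily equivalent to $\sigma_O$, which proves the claim.

  Letting $O$ vary, we obtain morphisms $G_i\to\prod_OU(V_O)$ that all restrict to $(\sigma_O)_O$ on $H$. This restriction is injective, since it involves every irreducible representation of $H$.
\end{proof}

The family of \cite[Example 2.16]{chi} shows that (d) is strictly weaker than the other conditions in general.

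\begin{example}\label{ex:heis}
  For $n\ge1$ let $G_n$ be the group of upper unitriangular $3\times3$ matrices over $\bZ/2^n$. Its center is cyclic of order $2^n$, generated by a commutator $c$. Let $H$ be the central subgroup of order 2. Then $\Gamma$ acts trivially, so (d) holds. An irreducible representation of $G_n$ that is non-trivial on $H$ sends $c$ to a scalar of order $2^n$ and determinant 1. Its dimension, which is also the multiplicity of the non-trivial character of $H$, is therefore divisible by $2^n$. Thus (e) fails.
\end{example}

For connected Lie $H$, condition (d) leads to a short proof of \cite[Theorem 2.30]{chi}. Write $T\cong\bT^k$ for the identity component of the center $Z(H)$, and $S$ for the commutator subgroup. We quote the following classical facts.
\begin{itemize}
\item $S$ is compact, connected and semisimple, $H=TS$, the group $F:=T\cap S$ is finite, and $\Aut(S)$ is compact \cite[Theorems 6.61 and 9.24]{hm}.
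\item Some automorphism of $H$ acts by inversion on a maximal torus, and so on $T$. This is the Chevalley involution; such an automorphism exists by the isomorphism theorem \cite[Chapter IX, \S4]{bourb}, applied to the automorphism $-1$ of the root datum.
\item A finite-order element of $GL(k,\bZ)$ congruent to $1$ modulo 3 equals $1$ (Minkowski's lemma \cite{mink}).
\end{itemize}
The strategy of restricting to $T$ and testing against unipotent matrices is that of \cite{chi}; the last two facts make a case analysis unnecessary.

\begin{theorem}\label{th:lie}
  Let $H$ be a compact connected Lie group. Of the conditions
  \begin{enumerate}[(a)]
  \item $Z(H)$ contains no 2-torus;
  \item $\widehat{Z(H)}$ has rank at most 1;
  \item $\Aut(H)$ is compact;
  \item $\Aut(H)$ has a largest compact subgroup;
  \item any two compact subgroups of $\Aut(H)$ lie in a common one;
  \item the finite-order elements in the image of $\Aut(H)\to\Aut(T)$ are exactly $\pm1$;
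  \item all finite families of normal \cat{CGp}-embeddings of $H$ are algebraically sound,
  \end{enumerate}
  the first three are equivalent, and so are the last four. The former imply the latter, but not conversely.
\end{theorem}
\begin{proof}
  Since $H=TS$ with $T$ central, restriction identifies the topological group $\Aut(H)$ with the closed subgroup of $\Aut(T)\times\Aut(S)$ consisting of the pairs that agree on $F$. The continuous homomorphism
  \[
    r:\Aut(H)\to\Aut(T)\cong GL(k,\bZ)
  \]
  therefore has compact fibers, and its target is discrete. Its image $\Lambda$ contains every matrix congruent to 1 modulo $|F|$, because such a matrix fixes $F$ pointwise and can be paired with $\id_S$.

  \medskip\noindent{\bf (a) $\Leftrightarrow$ (b) $\Leftrightarrow$ (c).} The first two say that $k\le1$. The third says that $\Lambda$ is finite, which by the preceding sentence also amounts to $k\le 1$.

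  \medskip\noindent{\bf (c) $\Rightarrow$ (d) $\Rightarrow$ (e).} These are immediate.

  \medskip\noindent{\bf (e) $\Rightarrow$ (f).} The Chevalley involution gives $-1\in\Lambda$. Let $a\in\Lambda$ have finite order, and let $u:=1+3|F|E_{pq}\in\Lambda$ for a matrix unit $E_{pq}$ with $p\ne q$. The compact groups $r^{-1}\langle a\rangle$ and $r^{-1}\langle uau^{-1}\rangle$ lie in a common one, so $uau^{-1}a^{-1}$ has finite order. It is congruent to 1 modulo 3, hence trivial. Thus $a$ commutes with all such $E_{pq}$, so it is a scalar and equals $\pm1$.

  \medskip\noindent{\bf (f) $\Rightarrow$ (d).} Every compact subgroup has finite image under $r$, so lies in the compact group $r^{-1}\{\pm1\}$.

  \medskip\noindent{\bf (e) $\Leftrightarrow$ (g).} Under (e), the images in $\Aut(H)$ of finitely many $G_i$ lie in one compact subgroup, and Theorem~\ref{th:normal} gives soundness. Conversely, given compact $K_0,K_1\le\Aut(H)$, apply that theorem to the pair $H\trianglelefteq H\rtimes K_i$.

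  \medskip
  Finally, Example~\ref{ex:lines} satisfies (f) but not (a).
\end{proof}

\begin{example}\label{ex:lines}
  Inside $U(3)\times U(6)\times U(9)$ take $H:=TS$, where
  \[
    T=\{(xI_3,\ yI_6,\ xyI_9)\ |\ x,y\in\bS^1\},\qquad S=SU(3)\times SU(6)\times SU(9).
  \]
  The 3-torsion subgroup $T[3]\cong\bF_3^2$ lies in $S$. It meets the three products of two simple factors of $S$ in the three distinct lines $x=1$, $y=1$ and $xy=1$. An automorphism of $H$ preserves $T$, and also each simple factor because their dimensions differ. It therefore preserves those three lines, and so acts on $\bF_3^2$ as a scalar. Every element of $\Lambda$ is thus congruent to $\pm1$ modulo 3, and by Minkowski's lemma those of finite order equal $\pm1$. Complex conjugation realizes $-1$.
\end{example}

\subsection{Split embeddings}\label{subse:split}

An embedding $H\le G$ is {\it split} if it has a left inverse in \cat{CGp}, or equivalently if it has the form $H\le N\rtimes H$. Here coherent embeddings can simply be written down, and \cite[Theorem 2.45]{chi} follows.

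\begin{theorem}\label{th:split}
  If each of the \cat{CGp}-embeddings $H\le G_i$, $i\in I$, is split, then the family is algebraically sound.
\end{theorem}
\begin{proof}
  Let $p_i:G_i\to H$ be left inverses. Map $G_i$ into $\prod_{l\in I}G_l$ by the identity in coordinate $i$, and by $p_i:G_i\to H\le G_l$ in each coordinate $l\ne i$. These maps are injective and all restrict to the diagonal embedding of $H$, so Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}
  The argument in \cite[Proposition 2.43 and Theorem 2.44]{chi} passes through the assertion that continuous actions of $H$ on finitely many compact groups $N_i$ extend to a continuous action on $\coprod_{\cat{CGp}}N_i$. That assertion is not needed above, and it can fail. Let $H=N_0=N_1=SU(2)$, with $H$ acting by conjugation on $N_0$ and trivially on $N_1$. The two tautological representations define an irreducible representation of the coproduct. By Schur orthogonality, a continuous action of the connected group $H$ would fix its character. This would give $\operatorname{tr}(hxh^{-1}y)=\operatorname{tr}(xy)$ for all $h,x,y\in SU(2)$, which is false.
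\end{remark}

\end{document}
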